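\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\pr}{{\bf P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\NEG}{\operatorname{NEG}}

\begin{document}

\title{Resolutions of ideals of fat points on plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper continues work of Guardo and Harbourne, who found the graded Betti numbers of fat point ideals supported at six essentially distinct points of the plane when the blow up $X$ of the points has $-K_X$ nef. We allow any number of points and ask only that $-K_X$ be effective. This covers all sets of points on a plane cubic, and so all sets of at most nine points. We give a finite recursion which computes the graded Betti numbers from the Hilbert functions of the fat point ideals supported at the points. For at most eight points we obtain a closed formula, which shows that the configuration type and the multiplicities determine the graded Betti numbers. For six points we show that the maximal rank theorem of Guardo and Harbourne holds with no hypothesis on $-K_X$. The characteristic is arbitrary.
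\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection*{Fat Points and Linear Syzygies}
Let $k$ be an algebraically closed field and let $R=k[\pr^2]$. Let $\pi:X\to\pr^2$ be a composition of $n$ blow ups, with centers $p_1,\dots,p_n$. Some centers may be infinitely near to others; one says that the $p_i$ are \emph{essentially distinct} points of $\pr^2$. The group $\Cl(X)$ has a basis consisting of the pullback $L$ of a line and the total transforms $E_1,\dots,E_n$ of the points. The canonical class is $K=K_X=-3L+E_1+\cdots+E_n$.

Given integers $m_i$, put $Z=m_1p_1+\cdots+m_np_n$ and $F(Z,d)=dL-\sum m_iE_i$. The fat point ideal $I(Z)\subseteq R$ is $\bigoplus_dH^0(X,F(Z,d))$. Thus knowing the Hilbert functions of all the ideals $I(Z)$ is the same as knowing the function $h^0$ on $\Cl(X)$. To find the graded Betti numbers one needs in addition the number
$$\kappa(F)=\dim\ker\bigl(\mu_F:H^0(X,F)\otimes H^0(X,L)\to H^0(X,F+L)\bigr)$$
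of linear syzygies of each class $F$.

\subsection*{Configuration Types}
Let $\NEG(X)\subset\Cl(X)$ be the set of classes of prime divisors of negative self-intersection. Following \cite{GH2}, two ordered sets of $n$ points have the same \emph{configuration type} if they give the same set $\NEG(X)$ in terms of the basis $L,E_1,\dots,E_n$. For $n\le8$ the type determines $h^0$ (see Remark \ref{hilb}). For $n=9$ it does not: nine general points and the base points of a general pencil of cubics have the same type, but different values of $h^0(X,-K)$.

\subsection*{Goals and Motivation}
This suggests two questions. Does the configuration type determine the graded Betti numbers throughout the range $n\le8$ in which it determines the Hilbert functions? And for larger $n$, can the graded Betti numbers be recovered from the Hilbert functions themselves?

The natural setting for the second question is that of points which \emph{lie on a cubic}, by which we mean that $-K$ is effective. The cubic may be singular, reducible or nonreduced, and the condition is automatic for $n\le9$. Linear systems on such surfaces are well understood by work of Harbourne \cite{H1,H3}. We answer both questions affirmatively, the second in this setting.

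\subsection*{Previous Work}
The graded Betti numbers for points on a smooth conic were found by Catalisano \cite{Cat}. Harbourne \cite{H4} treated essentially distinct points on any conic, and certain schemes supported on a smooth cubic. The cases of six, seven and eight \emph{general} points are due to Fitchett \cite{Fi}, Harbourne \cite{H6}, and Fitchett, Harbourne and Holay \cite{FHH}, respectively.

Guardo and Harbourne proved that $\mu_F$ has maximal rank for every nef $F$ for any six distinct points \cite{GH1}, and for six essentially distinct points with $-K$ nef \cite[Theorem 4.3]{GH2}. Both proofs go through the configuration types one at a time. Geramita, Harbourne and Migliore \cite{GHM} classified the types of seven and eight distinct points and found their Hilbert functions, but left the graded Betti numbers open.

As in \cite{FHH,GHI1}, we study $\mu_F$ through the pullback of the cotangent bundle of $\pr^2$. The classes that we call elementary generalize the class $L-E_1$ used in the bounds of \cite{H5}. For generic points, classes of this kind appear in a conjecture of Gimigliano, Harbourne and Id\`a on splitting types \cite{GHI2}.

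\subsection*{Results}
Our main result is Theorem \ref{main}. For any number of points on a cubic, it expresses $\kappa(F)$ as the largest of finitely many explicit integers, which involve only the function $h^0$ and values of $\kappa$ on smaller classes. Hence the Hilbert functions determine the graded Betti numbers (Corollary \ref{betti}).

For any $n\le8$ essentially distinct points, Theorem \ref{eight} gives a closed formula for $\kappa(F)$ which depends only on the configuration type. For any $n\le6$ essentially distinct points, Theorem \ref{six} shows that $\mu_F$ has maximal rank whenever $F$ is nef. This last statement is false for seven general points \cite{H6}.

The proofs use no classification of types and no machine computation. Their main tool is a quadratic map on the space of linear syzygies, attached to a nonzero cohomology class. We find this map by factoring an associated cubic form over the function field of $X$.

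\section{Background}\label{bkgd}

We write $H^i(F)$, $h^i(F)$ and $\chi(F)$ for the cohomology of $\OO_X(F)$, its dimension and its Euler characteristic. We write $F'\le F$ if $F-F'$ is effective (we count $0$ as effective), and $F'<F$ if in addition $F'\ne F$.

Put $A_0=L$ and $A_j=2A_{j-1}-E_j$. Then $A_j$ is the pullback of a very ample class on the $j$th blow up, and the $A_j$ form a basis of $\Cl(X)$. If $0\le F'\le F$, then $0\le F'\cdot A_j\le F\cdot A_j$ for all $j$. So for a given $F$ there are only finitely many such $F'$.

Let $0\to\bigoplus R[-d]^{\beta_{1,d}}\to\bigoplus R[-d]^{\beta_{0,d}}\to I(Z)\to0$ be the minimal free resolution. Let $h$ be the Hilbert function of $I(Z)$ and $\Delta$ the backward difference operator. Then
\begin{equation}\label{bettieq}
\beta_{0,d+1}=h(d+1)-3h(d)+\kappa(F(Z,d)),\qquad \beta_{1,d}=\beta_{0,d}-\Delta^3h(d).
\end{equation}

We will use the following known facts; see \cite[Theorem 8]{H2} and \cite[Lemma 2.1(c)]{GH2}.

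\begin{lem}\label{nef}
Let $H$ be a nef class on $X$. If $n\le8$, then $h^1(H)=h^2(H)=0$. If $n=6$, then $|H|$ is nonempty and has no base points.
\end{lem}

\begin{rem}\label{hilb}
We recall how $\NEG(X)$ determines $h^0$ when $n\le8$. If $F\cdot C<0$ for some $C\in\NEG(X)$, then replacing $F$ by $F-C$ preserves $h^0$. Repeat this step. Either we reach a class with $F\cdot A_n<0$, and then $h^0=0$, or we reach a class which meets $\NEG(X)$ nonnegatively. Such a class is nef if it is effective. So by Lemma \ref{nef} it has $h^0(F)=\max(0,\chi(F))$ if $F\cdot L\ge0$, and $h^0(F)=0$ otherwise.
\end{rem}

Let $M=\pi^*\Omega_{\pr^2}(1)$. This is a rank two bundle with determinant $-L$, so $M^*\cong M(L)$, and there is an exact sequence
\begin{equation}\label{euler}
0\to M\to H^0(L)\otimes\OO_X\to\OO_X(L)\to0.
\end{equation}
For $F\in\Cl(X)$ define
$$e(F)=3\chi(F)-\chi(F+L)=F^2-K\cdot F-L\cdot F.$$

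\begin{lem}\label{bundle}
The bundle $M$ has the following properties.
\begin{itemize}
\item[(a)] We have $\kappa(F)=h^0(M(F))$, and the cokernel of $\mu_F$ embeds in $H^1(M(F))$. If $F'\le F$, then $\kappa(F')\le\kappa(F)$. If $\kappa(F)>0$, then $F$ is effective and $F\cdot L>0$.
\item[(b)] We have $c_2(M(F))=F^2-F\cdot L+1$ and $h^2(M(F))=\kappa(K+L-F)$. If $F\cdot L\ge-2$, then $\kappa(F)=e(F)+h^1(M(F))$.
\item[(c)] We have $H^1(M)=0$, and $H^i(\mathcal Hom(M,M(K)))=0$ for $i=0,1$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from \eqref{euler} and Serre duality, since a nonzero linear syzygy needs forms of positive degree. For (c), recall that $\Omega(1)$ has no cohomology on $\pr^2$. The sequence $0\to\Omega\to\Omega(1)^3\to\mathcal End(\Omega)\to0$ then shows that $H^1$ and $H^2$ of $\mathcal End(\Omega)$ vanish. Pulling back by $\pi$ preserves cohomology, and Serre duality on $X$ gives the claim.
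\end{proof}

\emph{From now on we assume that $-K$ is effective.} Fix a nonzero $\sigma\in H^0(-K)$, with divisor $D$. Since $h^0(K)=h^1(K)=0$, we have $H^0(\OO_D)=k$.

\section{Primitive Syzygies}\label{prim}

We call a section of $M(F)$ \emph{primitive} if it has only finitely many zeros. Primitive sections form an open subset of $H^0(M(F))$, and no section divisible by $\sigma$ is primitive. We call the class $F$ \emph{primitive} if $M(F)$ has a primitive section, and \emph{elementary} if moreover $\kappa(F)=1$. By \eqref{euler}, a primitive class has no fixed components, so it is nef.

Sections $s$ of $M(F)$ and $u$ of $M(B)$ have a product $s\wedge u\in H^0(F+B-L)$. If $u$ is primitive and $s\wedge u=0$, then $s=hu$ with $h\in H^0(F-B)$. In particular, if $F$ is primitive and $\kappa(F)\ge2$, then $H^0(M(F))$ spans the generic fiber of $M(F)$. After removing its divisor of zeros and poles, any nonzero rational section of a twist of $M$ becomes a primitive section of another twist.

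\begin{lem}\label{reduce}
If $\kappa(F)>0$, then one of the following holds:
\begin{itemize}
\item[(a)] there is an elementary class $B\le F$ with $\kappa(F)=h^0(F-B)$; or
\item[(b)] there is an effective divisor $\Phi$ with $h^0(\Phi)=1$ such that $F-\Phi$ is primitive and $\kappa(F)=\kappa(F-\Phi)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that the sections of $M(F)$ span a line in the generic fiber. Then $H^0(M(F))=H^0(F-B)u$ for a primitive section $u$ of some $M(B)$. Since $B\le F$, every section of $M(B)$ is also proportional to $u$. So $\kappa(B)=1$, and (a) holds.

Otherwise let $\Phi$ be the largest effective divisor on which all sections of $M(F)$ vanish. Then $\kappa(F)=\kappa(F-\Phi)$. Consequently all sections of $M(F)$ vanish on every member of $|\Phi|$, so $h^0(\Phi)=1$. The sections of $M(F-\Phi)$ generate it over a dense open set $U$. As the rank is two, a general section has finitely many zeros in $U$. By the choice of $\Phi$, it does not vanish on any of the finitely many curves in $X\setminus U$. So it is primitive.
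\end{proof}

We now define the quadratic map. Let $V=M(F)$ and $W=M(K+L-F)\cong V^*(K)$, so that $H^1(W)$ is dual to $H^1(V)$. Let $\eta\in H^1(W)$ be represented by a cocycle $(\eta_{\alpha\beta})$ on an affine open cover $(U_\alpha)$. For $s\in H^0(V)$, the maps $v\mapsto(s\wedge v)\eta_{\alpha\beta}$ form a cocycle with values in $\mathcal Hom(V,V(K))$. By Lemma \ref{bundle}(c) there are unique maps $T_\alpha(s):V\to V(K)$ over the $U_\alpha$ such that
\begin{equation}\label{cochain}
T_\alpha(s)v-T_\beta(s)v=(s\wedge v)\,\eta_{\alpha\beta}.
\end{equation}
By uniqueness they are linear in $s$. Since $s\wedge s=0$, the sections $T_\alpha(s)s$ glue to a section
$$t(s)=t_\eta(s)\in H^0(V(K)),$$
and $t$ is a homogeneous quadratic function of $s$.

The section $t(s)$ is the Massey product $\langle s,\eta,s\rangle$; compare the products used by Polishchuk \cite{Po} for bundles on elliptic curves. Part (b) below is a form of the Koszul complex argument used to recover a foliation from its singular scheme (see \cite{CO}).

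\begin{lem}\label{quad}
Let $s\in H^0(V)$ and $\eta\in H^1(W)$.
\begin{itemize}
\item[(a)] If $s\wedge t(s)=0$, then $t(s)=0$.
\item[(b)] If $s$ is primitive and $\eta\ne0$, then $t(s)\ne0$. In particular, if $F$ is primitive and $\kappa(F+K)=0$, then $H^1(M(F))=0$.
\item[(c)] If $s$ is primitive and $t(s)=hu$, where $u\in H^0(M(B))$ and $0\ne h\in H^0(F+K-B)$, then $u\wedge\eta=0$ in $H^1(K+B-F)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $T_\alpha=T_\alpha(s)$.

(a) We may assume $s\ne0$. Then $t(s)=\tau s$ for a rational section $\tau$ of $\OO_X(K)$. Locally $\tau$ is an eigenvalue of the matrix $T_\alpha$, so it is integral over $\OO_X$ and hence regular. But $H^0(K)=0$.

(b) Away from the zeros of $s$, the map $v\mapsto s\wedge v$ identifies $V/\OO_Xs$ with $\det V$. So if $t(s)=0$, then $T_\alpha v=(s\wedge v)\zeta_\alpha$ for a section $\zeta_\alpha$ of $W$ defined on $U_\alpha$ outside a finite set. This section extends over $U_\alpha$. Now \eqref{cochain} gives $\eta_{\alpha\beta}=\zeta_\alpha-\zeta_\beta$, so $\eta=0$.

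(c) For every local section $v$ of $V$ we have
$$hu\wedge T_\alpha v=T_\alpha s\wedge T_\alpha v=(\det T_\alpha)\,s\wedge v.$$
Since $s$ vanishes on no curve, $h$ divides $\det T_\alpha$. Subtracting the identities for $\alpha$ and $\beta$ and using \eqref{cochain}, we get $u\wedge\eta_{\alpha\beta}=(\det T_\alpha)/h-(\det T_\beta)/h$, which is a coboundary.
\end{proof}

Two sets of classes enter into our formula. Both are defined in terms of the function $h^0$ and the intersection form.
\begin{itemize}
\item $\mathcal B(X)$ is the set of effective classes $B$ such that $e(B)=1$ and $e(B')\le0$ whenever $0\le B'<B$.
\item $\mathcal N(X)$ is the set of nonzero effective classes $N$ such that $N\cdot K=0$ and $|N|$ has no fixed component. The last condition says that $h^0(N')<h^0(N)$ whenever $0\le N'<N$.
\end{itemize}

\begin{lem}\label{elem}
A class $B$ is elementary if and only if $B\in\mathcal B(X)$. In this case $K\cdot B=-2$, $B^2=B\cdot L-1$ and $h^i(2B-L)=0$ for all $i$, and a nonzero section $u$ of $M(B)$ gives an exact sequence
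\begin{equation}\label{ext}
0\to\OO_X(-B)\xrightarrow{\ u\ }M\xrightarrow{\ u\wedge\ }\OO_X(B-L)\to0.
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be elementary. Then $\kappa(B')=0$ for all $B'<B$, since otherwise $M(B)$ would have a nonzero section vanishing on a curve. Thus $e(B')\le0$ if $0\le B'<B$. Also $\kappa(B+K)=0$, so $H^1(M(B))=0$ by Lemma \ref{quad}(b). Hence $e(B)=1$ and $B\in\mathcal B(X)$.

Conversely, let $B\in\mathcal B(X)$. Then $\kappa(B)\ge e(B)>0$. Choose $B'\le B$ minimal with $\kappa(B')>0$. Then $B'$ is primitive and $\kappa(B'+K)=0$, so $e(B')=\kappa(B')>0$ by Lemma \ref{quad}(b). Thus $B'=B$ and $\kappa(B)=1$.

Now let $B$ be elementary. Since $(B+K)\cdot L\ge-2$, Lemma \ref{bundle}(b) gives
$$0=\kappa(B+K)\ge e(B+K)=e(B)+2K\cdot B+3=2K\cdot B+4.$$
On the other hand, the zero scheme of $u$ has length $c_2(M(B))=e(B)+K\cdot B+1=K\cdot B+2$. So $K\cdot B=-2$ and $c_2(M(B))=0$. It follows that $B^2=B\cdot L-1$ and that $u$ has no zeros, which gives \eqref{ext}. Finally, $u:\OO_X\to M(B)$ is an isomorphism on all cohomology groups, so its cokernel $\OO_X(2B-L)$ has no cohomology.
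\end{proof}

The next result is the main step. It shows that there are only two ways in which $H^1(M(F))$ can be nonzero for a primitive class $F$.

\begin{prop}\label{key}
Let $F$ be primitive, with $h^1(M(F))>0$. Then $\kappa(F)\ge2$, and one of the following holds:
\begin{itemize}
\item[(a)] there is an $N\in\mathcal N(X)$ with $N\le F$ and
$$\kappa(F)=\kappa(F+K)+\kappa(F-N)-\kappa(F+K-N);$$
\item[(b)] there is a $B\in\mathcal B(X)$ with $B\le F$ and $h^1(M(F))=h^1(F+B-L)$.
\end{itemize}
\end{prop}

\begin{proof}
Keep the notation $V$, $W$, and put $S=H^0(V)$. An elementary class has $\kappa=e=1$ and so has $h^1(M(F))=0$. Hence $\dim S\ge2$, and $S$ spans the generic fiber of $V$.

Let $k(X)[S]$ be the ring of polynomial functions on $S$ with coefficients in the function field $k(X)$. Trivialize $V$ and $\OO_X(K)$ at the generic point of $X$. The map $s\mapsto s$ is then given by a pair $z=(z_1,z_2)$ of linear forms in $k(X)[S]$, and these are linearly independent over $k(X)$. For $0\ne\eta\in H^1(W)$, the map $t=t_\eta$ is given by a pair $(t_1,t_2)$ of quadratic forms. By Lemma \ref{quad}(a,b), the cubic form
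$$P=z\wedge t=z_1t_2-z_2t_1$$
is not zero.

\medskip\noindent\emph{Case 1: for some $\eta\ne0$, some irreducible factor of $P$ does not divide both $t_1$ and $t_2$.} We prove (a).

This factor defines a prime divisor $Y\subset X\times S$ which dominates $X$. The function $(x,s)\mapsto(s\wedge t(s))(x)$ vanishes on $Y$, but $(x,s)\mapsto t(s)(x)$ does not. The divisor $Y$ also dominates $S$. Otherwise $Y=X\times S'$ for a hypersurface $S'$, and Lemma \ref{quad}(a) would give $t(s)=0$ for all $s\in S'$.

Let $X^\circ$ be the complement in $X$ of $D$ and of the finitely many prime divisors $C\le F$ with $h^0(C)=1$. The pairs $(x,s)\in Y$ such that $x\in X^\circ$, $s$ is primitive and $t(s)(x)\ne0$ form a dense open subset of $Y$. The image of this subset is dense in $S$.

Take such a pair $(x,s)$. The section $s\wedge t(s)$ is nonzero and vanishes at $x$. Let $N$ be a prime component of its divisor passing through $x$, and let $b\in H^0(N)$ be an equation for $N$. Neither $s$ nor $t(s)$ vanishes identically on $N$, so on $N$ we have $t(s)=\tau s$ for a nonzero rational section $\tau$ of $\OO_N(K)$. Locally $\tau$ is an eigenvalue of $T_\alpha(s)|_N$, so it is regular on the normalization of $N$. Since $N\not\subseteq D$, the product $\sigma\tau$ is a nonzero regular function on that complete curve, hence a constant $c\ne0$. Therefore $N$ is disjoint from $D$, and $s-c^{-1}\sigma t(s)$ vanishes on $N$. This gives
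$$s\in S_N:=\sigma H^0(V(K))+bH^0(V(-N)).$$
Since $s$ is not divisible by $\sigma$, we have $\kappa(F-N)>0$, so $N\le F$. Since $x\in X^\circ$, we have $h^0(N)\ge2$. As $N$ is prime and disjoint from $D$, its class is in $\mathcal N(X)$.

The subspace $S_N$ depends only on the class of $N$. Indeed, if $b'$ defines another curve in $|N|$ disjoint from $D$, then $b'/b$ restricts to an element of $H^0(\OO_D)=k$, so $b'\in kb+\sigma H^0(N+K)$. Thus a dense subset of $S$ is covered by finitely many subspaces $S_N$, and so $S=S_N$ for one of them. Since $\sigma$ and $b$ have no common factor, the two summands of $S_N$ meet in $\sigma bH^0(V(K-N))$. Counting dimensions gives (a).

\medskip\noindent\emph{Case 2: for every $\eta\ne0$, every irreducible factor of $P$ divides both $t_1$ and $t_2$.} We prove (b).

Fix $\eta\ne0$. We will use the following form of Gauss's lemma.
\begin{itemize}
\item[$(*)$] Suppose that $t(s)=a(s)a'(s)$, where $a$ and $a'$ are $k$-linear maps from $S$ to the rational sections of a line bundle and of a vector bundle, respectively. Then $a(y)a'(s)\in H^0(V(K))$ for all $y,s\in S$.
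\end{itemize}
To see this, note that along any prime divisor the orders of $a(s)$ and of $a'(s)$ both take their least values for general $s$, and that $t(s)$ is regular.

Write $t=fw$, where $f$ is the greatest common divisor of $t_1$ and $t_2$ in $k(X)[S]$ and $w=(w_1,w_2)$. The form $z\wedge w$ is nonzero of degree $1+\deg w$, and all of its irreducible factors divide $f$. Hence $\deg f\ge1$ and $\deg w\le1$.

Suppose that $\deg w=1$. Then $f$ is linear and $z\wedge w=cf^2$ with $0\ne c\in k(X)$. The ideal $(z_1,z_2)$ is prime and contains $z\wedge w$, so $f=c_1z_1+c_2z_2$ with $c_i\in k(X)$. Then
$$z_1(w_2-cc_1f)=z_2(w_1+cc_2f),$$
so $w_1$ and $w_2$ lie in the span of $z_1$ and $z_2$. Being coprime, they are a basis of this span. Thus $w(s)\ne0$ for every nonzero $s\in S$. Choose $y\in S$ with $f(y)\ne0$. By $(*)$, the map $s\mapsto\sigma f(y)w(s)$ is an injective linear map from $S$ to $\sigma H^0(V(K))$. This is impossible, since $\sigma H^0(V(K))$ is a proper subspace of $S$.

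So $\deg w=0$. The vector $w$ is then a rational multiple of a primitive section $u$ of some $M(B)$, and the linear form $z\wedge w$ divides $f$. Therefore
\begin{equation}\label{shape}
t(s)=g(s)\,(s\wedge u)\,u,
\end{equation}
where $g$ is a nonzero linear map from $S$ to the rational sections of $\OO_X(K+L-2B)$. Taking $s$ primitive and applying Lemma \ref{quad}(b,c), we find that $B\le F+K\le F$ and that $u\wedge\eta=0$.

We claim that $B$ is elementary. Choose $y\in S$ with $g(y)\ne0$, and put $\psi(s)=\sigma g(y)(s\wedge u)u$. By $(*)$ and the primitivity of $u$,
$$\psi(S)\subseteq\sigma H^0(F-B+K)\,u.$$
If $\kappa(B)\ge2$, choose $u'\in H^0(M(B))$ with $u'\wedge u\ne0$. Then $\rho=\sigma g(y)(u'\wedge u)$ is a nonzero rational function, and $\psi(hu')=\rho hu$ for all $h\in H^0(F-B)$. Hence
$$\rho H^0(F-B)\subseteq\sigma H^0(F-B+K)\subseteq H^0(F-B).$$
Multiplication by $\rho$ has an eigenvector in the nonzero finite dimensional space $H^0(F-B)$. So $\rho$ is constant and both inclusions are equalities. In particular, every section of $F-B$ is divisible by $\sigma$. Now for any $s\in S$ we can write $\psi(s)=\rho hu$ with $h\in H^0(F-B)$. Then $(s-hu')\wedge u=0$, so $s=hu'+h'u$ with $h'\in H^0(F-B)$. Thus every $s\in S$ is divisible by $\sigma$. This contradicts the primitivity of $F$ and proves the claim.

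We have shown that $H^1(W)$ is the union of the kernels of the maps $u\wedge$, taken over the finitely many elementary classes $B\le F$. Since $k$ is infinite, one of these maps is zero. For this $B$, twist \eqref{ext} to get
$$0\to\OO_X(K+L-F-B)\to W\xrightarrow{\ u\wedge\ }\OO_X(K+B-F)\to0.$$
Since $(K+B-F)\cdot L<0$, we have $H^0(K+B-F)=0$. Hence $H^1(W)\cong H^1(K+L-F-B)$, and (b) follows by duality.
\end{proof}

\section{Resolutions}\label{resols}

Recall that $\kappa(F)=0$ if $F$ is not effective, and that $h^0$ determines $h^1$ by Riemann--Roch and duality.

\begin{thm}\label{main}
Let $X$ be the blow up of any number of essentially distinct points of $\pr^2$, and assume that $-K$ is effective. Let $F$ be an effective class. Then $\kappa(F)$ is the largest of the following finitely many integers:
\begin{itemize}
\item[(1)] $0$ and $e(F)$;
\item[(2)] $\kappa(F')$, for $0\le F'<F$;
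\item[(3)] $h^0(F-B)$ and $e(F)+h^1(F+B-L)$, for $B\in\mathcal B(X)$ with $B\le F$;
\item[(4)] $\kappa(F+K)+\kappa(F-N)-\kappa(F+K-N)$, for $N\in\mathcal N(X)$ with $N\le F$.
\end{itemize}
\end{thm}

\begin{proof}
We first check that each of these integers is at most $\kappa(F)$. For (1) and (2) this is Lemma \ref{bundle}. For (3), twist \eqref{ext} by $F$. This shows that $H^0(F-B)$ embeds in $H^0(M(F))$. Since $F-B$ is effective, $H^2(F-B)=0$, so $H^1(M(F))$ maps onto $H^1(F+B-L)$. Now use $\kappa(F)=e(F)+h^1(M(F))$. For (4), choose $b\in H^0(N)$ having no common factor with $\sigma$. The integer in (4) is then the dimension of the subspace $\sigma H^0(M(F+K))+bH^0(M(F-N))$ of $H^0(M(F))$.

It remains to see that one of them equals $\kappa(F)$. We may assume $\kappa(F)>0$. By Lemmas \ref{reduce} and \ref{elem}, either $\kappa(F)$ occurs in (2) or (3), or $F$ is primitive. If $F$ is primitive and $h^1(M(F))=0$, then $\kappa(F)=e(F)$. If $F$ is primitive and $h^1(M(F))>0$, then $\kappa(F)$ occurs in (3) or (4) by Proposition \ref{key}.
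\end{proof}

The classes to which $\kappa$ is applied in (2) and (4) have smaller intersection with the ample class $A_n$ than $F$ does. So the theorem computes $\kappa(F)$ from $h^0$ in finitely many steps. Combining this with \eqref{bettieq} gives the following.

\begin{cor}\label{betti}
Let $p_1,\dots,p_n$ and $p'_1,\dots,p'_n$ be two sets of essentially distinct points, each lying on a cubic. If $I(\sum m_ip_i)$ and $I(\sum m_ip'_i)$ have the same Hilbert function for all integers $m_i$, then they have the same graded Betti numbers for all integers $m_i$.
\end{cor}

For distinct points it is enough to assume the hypothesis for $m_i\ge0$, since a negative $m_i$ can be replaced by $0$ without changing the ideal.

For $n\le8$, neither alternative of Proposition \ref{key} can occur.

\begin{prop}\label{vanish}
Let $n\le8$.
\begin{itemize}
\item[(a)] If $F$ is primitive, then $H^1(M(F))=0$.
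\item[(b)] Every elementary class has the form $L-E_i$ or $3L-E_{i_1}-\cdots-E_{i_7}$, with $i_1<\cdots<i_7$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Suppose that $h^1(M(F))>0$. Since $K^2>0$, the lattice $K^\perp$ is negative definite, so $\mathcal N(X)$ is empty. By Proposition \ref{key} there is an elementary class $B\le F$ with $h^1(F+B-L)>0$. Let $u$ span $H^0(M(B))$, and let $s\in H^0(M(F))$ be primitive. Since $\kappa(F)\ge2$, the class $F+B-L$ is effective. Let $\Phi$ be its fixed part. The moving part is nef, so Lemma \ref{nef} gives $H^1(\OO_\Phi(F+B-L))\ne0$.

The section $s\wedge u$ vanishes on $\Phi$. Restricting \eqref{ext} to $\Phi$, we see that $s|_\Phi=\alpha u$ for some $\alpha\in H^0(\OO_\Phi(F-B))$, and $\alpha$ has finitely many zeros. Put $G=2B-L$. Multiplication by $\alpha$ is a map $\OO_\Phi(G)\to\OO_\Phi(F+B-L)$ whose cokernel has finite support, so it is surjective on $H^1$. Hence $H^1(\OO_\Phi(G))\ne0$. Since $H^1(G)=0$ by Lemma \ref{elem}, we get $H^2(G-\Phi)\ne0$. By duality, $G-K\le\Phi$.

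Lemma \ref{elem} also gives $G^2=-3$ and $K\cdot G=-1$. As $(G-K)\cdot L>0$, Riemann--Roch gives
$$h^0(\Phi)\ge h^0(G-K)\ge\chi(G-K)=K^2+1\ge2.$$
This is impossible for a fixed part.

(b) Let $B=dL-\sum m_iE_i$ be elementary. By Lemma \ref{elem}, $\sum m_i=3d-2$ and $\sum m_i^2=d^2-d+1$. These two sums have the same parity, so $d$ is odd. The Cauchy--Schwarz inequality gives $(3d-2)^2\le8(d^2-d+1)$, so $d\le4$. Thus $d$ is $1$ or $3$. In both cases $\sum m_i=\sum m_i^2$, so each $m_i$ is $0$ or $1$.
\end{proof}

\begin{thm}\label{eight}
Let $X$ be the blow up of any $n\le8$ essentially distinct points of $\pr^2$, and let $F\in\Cl(X)$. Then $\kappa(F)$ is the largest of $0$ and the integers
$$H^2-K\cdot H-L\cdot H,\qquad h^0(F-L+E_i),\qquad h^0(F-3L+E_{i_1}+\cdots+E_{i_7}),$$
where $H$ runs over the nef classes with $0\le H\le F$, and where $1\le i\le n$ and $1\le i_1<\cdots<i_7\le n$. In particular, the graded Betti numbers of $I(m_1p_1+\cdots+m_np_n)$ depend only on the $m_i$ and the configuration type of the points.
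\end{thm}

\begin{proof}
We have $e(H)\le\kappa(H)\le\kappa(F)$. Each class $B$ of the form listed in Proposition \ref{vanish}(b) has $e(B)=1$, so $M(B)$ has a nonzero section and $h^0(F-B)\le\kappa(F)$.

If $\kappa(F)>0$, apply Lemma \ref{reduce}. In case (a), $\kappa(F)=h^0(F-B)$ for one of these classes $B$. In case (b), $H=F-\Phi$ is primitive, hence nef, and $\kappa(F)=\kappa(H)=e(H)$ by Proposition \ref{vanish}(a).

The last statement follows from \eqref{bettieq} and Remark \ref{hilb}, since an effective class is nef exactly when it meets $\NEG(X)$ nonnegatively.
\end{proof}

Finally we remove the hypothesis on $-K$ from \cite[Theorem 4.3]{GH2}.

\begin{thm}\label{six}
Let $X$ be the blow up of any $n\le6$ essentially distinct points of $\pr^2$. Then $\mu_F$ has maximal rank for every nef class $F$.
\end{thm}

\begin{proof}
Blowing up more points and pulling back $F$, we may assume that $n=6$. Put $Q=-K-L=2L-E_1-\cdots-E_6$.

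We first show that $H^1(M|_\Phi)=0$ for every effective divisor $\Phi$ with $h^0(\Phi)=1$. If not, then by Lemma \ref{bundle}(b,c) we have $\kappa(\Phi-Q)=h^2(M(-\Phi))>0$. So there is a primitive class $B$ with $Q+B\le\Phi$. Riemann--Roch gives
$$2h^0(Q+B)\ge2\chi(Q+B)=e(B)+(2Q+L)\cdot B,$$
and $e(B)=\kappa(B)$ by Proposition \ref{vanish}(a). If $\kappa(B)=1$, then $B=L-E_i$ and the right side equals $4$. The class $2Q+L$ is effective, since its Euler characteristic is $3$, and it has self-intersection $1$. By the Hodge index theorem it meets the nonzero nef class $B$ positively. So if $\kappa(B)\ge2$, the right side is at least $3$. In either case $h^0(\Phi)\ge h^0(Q+B)\ge2$, a contradiction.

Now let $F$ be nef, with $\mu_F$ not injective. We claim that there is an effective divisor $\Phi$ with $h^0(\Phi)=1$ and $H^1(M(F-\Phi))=0$. In case (b) of Lemma \ref{reduce}, this follows from Proposition \ref{vanish}(a). In case (a) we have $B=L-E_i$. Write $F-B=H+\Phi$, where $\Phi$ is the fixed part and $H$ is nef. Then $\kappa(B+H)\le\kappa(F)=h^0(H)=\chi(H)$. By \eqref{ext} and Riemann--Roch,
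$$e(B+H)-\chi(H)=\chi(H+2B-L)=\tfrac12\Bigl(H^2+H\cdot\bigl(5L-5E_i-\textstyle\sum_{j\ne i}E_j\bigr)\Bigr).$$
The class $5L-5E_i-\sum_{j\ne i}E_j$ has Euler characteristic $1$, so it is effective and the right side is nonnegative. Hence $e(B+H)\ge\kappa(B+H)$. This forces $H^1(M(B+H))=0$ and proves the claim.

By Lemma \ref{nef}, some section of $F$ vanishes on no component of $\Phi$. It gives a map $M|_\Phi\to M(F)|_\Phi$ whose cokernel has finite support, so $H^1(M(F)|_\Phi)=0$. Together with the claim, this gives $H^1(M(F))=0$. Thus $\mu_F$ is surjective.
\end{proof}

\section{Examples}\label{exmpls}

In both examples we use the class $B=L-E_1$. It is always elementary: the pencil of lines through $p_1$ has exactly one linear syzygy, and this gives a section of $M(B)$ without zeros.

\begin{example}
Take eight points such that the only curve on $X$ of self-intersection less than $-1$ is $C=3L-2E_1-E_2-\cdots-E_8$. Let $Z=3(p_1+\cdots+p_8)$ and $F=F(Z,9)=-3K$. Then $e(F)=3$, but the nef class $H=F-C$ has $e(H)=4$.

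This is the maximum in Theorem \ref{eight}, as one can confirm from \eqref{ext}. Both $F-B$ and $F-E_1$ meet $C$ negatively. The class $F-B-C=5L-2(E_2+\cdots+E_8)$ is not effective, since it meets the nef class $8L-3(E_2+\cdots+E_8)$ negatively. Also $F-E_1-C=-2K$ has $h^0=4$. So $\kappa(F)\le h^0(F-B)+h^0(F-E_1)=4$.

The Hilbert function of $I(Z)$ is $0$ for $d\le8$ and $\binom{d+2}{2}-48$ for $d\ge9$, so $I(Z)$ is generated in degrees at most $10$. By \eqref{bettieq} the resolution is
$$0\to R[-10]^4\oplus R[-11]^3\to R[-9]^7\oplus R[-10]\to I(Z)\to0.$$
For eight general points the Hilbert function is the same, but there is no generator of degree $10$ \cite{FHH}.
\end{example}

\begin{example}
Proposition \ref{vanish}(a) fails for nine general points. Let $C$ be the exceptional curve of class $4L-3E_1-E_2-\cdots-E_9$, and let $F=8L-5E_1-2(E_2+\cdots+E_9)$. Twisting \eqref{ext} by $F$ gives
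$$0\to\OO_X(C-K)\to M(F)\to\OO_X(2C)\to0.$$
Here $|C-K|$ is the pullback of the anticanonical pencil of the del Pezzo surface obtained by contracting $C$. It has no fixed components, and $h^1(C-K)=0$. Thus $\kappa(F)=2+1=3$, and the sections of $M(F)$ span the generic fiber and have no common curve of zeros. By the proof of Lemma \ref{reduce}, $F$ is primitive. But $e(F)=2$. The missing syzygy is accounted for by the term $e(F)+h^1(F+B-L)$ of Theorem \ref{main}, since $h^1(2C)=1$.
\end{example}

The section $\sigma$ is used throughout Section \ref{prim}. We do not know whether Corollary \ref{betti} remains true for points which lie on no cubic.

\end{document}
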